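\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}
\newcommand\pn[1]{{\mathbb P}^{#1}}
\newcommand\cO{{\mathcal O}}
\newcommand\vol{\operatorname{vol}}

\title[A finiteness theorem in $\pn{6}$]{A finiteness theorem for nonsingular $3$-folds in $\pn{6}$ dominated by products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nonsingular $3$-folds in $\pn{6}$ which are images, under a morphism, of the product of a surface with a rational or elliptic curve form finitely many families. It follows that a nonsingular $3$-fold of large degree in $\pn{6}$ either has ample canonical bundle or contains a rational curve.
\end{abstract}

\maketitle

\section{Introduction}

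Nonsingular $n$-folds in $\pn{N}$ which are not of general type are expected to have bounded degree whenever $N\leq 2n$. This was proved for surfaces in $\pn{4}$ in \cite{ep}, for $3$-folds in $\pn{5}$ in \cite{boss}, and for $N\leq 2n-2$ in \cite{sc}. For codimension two in quadrics see \cite{as}, \cite{dc}, \cite{fo}; for other ambient spaces see \cite{cd}.

The next case is that of $3$-folds in $\pn{6}$. Sabatino \cite{sa} treats those with a ruled hyperplane section. Aprodu and Toma \cite{at} treat the rationally connected ones whose hyperplane section has $K^2\leq 9$. Both main theorems exclude $3$-folds lying on a $4$-fold of small degree.

Our main result is Theorem \ref{main}: there is a bound on the degree of the nonsingular $3$-folds $X\subseteq\pn{6}$ which admit a surjective morphism $S\times B\to X$, with $S$ a surface and $B$ a curve of genus at most one. Nothing is assumed about $S$, about the degree of the morphism, about the degree of the images of $B$, or about the varieties containing $X$. Corollary \ref{norat} deduces the expected finiteness for all $3$-folds in $\pn{6}$ without rational curves.

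We do not prove the finiteness for all $3$-folds in $\pn{6}$ which are not of general type. For these we show that, in large degree, they lie on a hypersurface of degree at most $11$ (Corollary \ref{eleven}). Remark \ref{left} says where the argument stops.

The proof compares two estimates for the least degree $e$ of a hypersurface containing $X$. Let $d$ be the degree of $X$, $N$ its normal bundle and $q$ the degree of $c_2(N(-1))$. Up to lower order terms, the Double Point Formula gives $e\geq d^2/q$, while counting forms on the hypersurface by their order along $X$ gives $e\leq\frac{25}{27}\,d^2/q$. The count rests on Theorem \ref{rank2}, a bound for rank two bundles on surfaces, and on the Bogomolov--Miyaoka--Yau inequality. It allows the hypersurface to have arbitrary singularities.

Reducing to a hypersurface of bounded degree is the strategy of \cite{ep}, \cite{boss} and \cite{dc}. Counting sections along a subvariety with positive normal bundle is an old idea; see \cite{ha}, and \cite{bc} for degree bounds obtained in this way. The flag used for Theorem \ref{rank2} is of the multipoint kind employed by Jiang and Li \cite{jl} to prove the reverse Khovanskii--Teissier inequality of Lehmann and Xiao.

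\smallskip
Section \ref{prelim} collects numerical facts and proves Theorem \ref{rank2}. Section \ref{four} disposes of the $3$-folds lying on a $4$-fold of given degree. Section \ref{hyp} contains the two estimates for $e$, and Section \ref{fin} the finiteness statements.

\smallskip\noindent
{\bf Notation and conventions.}
The ground field is $\mathbb C$. Throughout, $X\subseteq\pn{6}$ is a nonsingular irreducible $3$-fold of degree $d$, with hyperplane class $H$ and normal bundle $N$. We set
$$
E=N(-1),\qquad A=c_1(E)=K_X+4H,
$$
$$
p=A\cdot H^2,\qquad a=A^2\cdot H,\qquad q=c_2(E)\cdot H.
$$
The least degree of a hypersurface containing $X$ is $e(X)$, and the least degree of an integral $4$-fold containing $X$ is $\sigma(X)$. Pull-backs are usually omitted from the notation, and $x_+=\max(x,0)$. Nonsingular $3$-folds of bounded degree in $\pn{6}$ belong to finitely many components of the Hilbert scheme, so every finiteness statement amounts to a bound on $d$.

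\section{Preliminary material}
\label{prelim}

The bundle $E$ is a quotient of $\cO_X^{7}$. Hence (cf. \cite{fu}, Example 12.1.7) $c_2(E)$ is nonnegative on effective divisors, and
\begin{equation}
\label{schur}
0\leq c_2(E)\cdot P\leq A^2\cdot P\qquad\text{for $P$ nef}.
\end{equation}
The same holds after pulling back to any $3$-fold mapping to $X$. The Double Point Formula $c_3(N)=d^2$ reads
\begin{equation}
\label{dp}
d^2=c_3(E)+q+p+d.
\end{equation}
The double point divisors of the projections of $X$ to $\pn{4}$ have class $(d-1)H-A$ and have no common point (cf. \cite{bm}). So $dH-A$ is nef and $p\leq d^2$.

We shall use Siu's criterion (\cite{la}, Theorem 2.2.15): if $D$ and $F$ are nef on an $n$-fold and $D-F$ is not big, then $D^n\leq nD^{n-1}\cdot F$.

\begin{pr}
\label{genus}
{\rm (Cf. \cite{ccd}, \cite{cc}, and \cite{at}, \S4.)}
For every $\epsilon>0$ there is a number $\sigma_\epsilon$ such that $p>\epsilon d^2$ implies $\sigma(X)\leq\sigma_\epsilon$.
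\end{pr}

Indeed $p=2g-2+2d$, where $g$ is the genus of a general curve section. If this curve lies on no surface of degree less than $s$ and $d\gg s$, then $2g-2\leq d^2/s+O_s(d)$, by Halphen's bound and \cite{ccd}. If it lies on such a surface and $d\gg s$, then the surface lifts to a $4$-fold containing $X$, by \cite{cc}. For bounded $d$ one takes a cone over $X$.

\begin{pr}
\label{els}
{\rm (Cf. \cite{els}.)}
Let $W\subseteq\pn{r}$ be an integral subvariety of codimension $c$ lying on no hypersurface of degree less than $s$. A nonzero form of degree $t$ which vanishes to order $k$ at the generic point of $W$ satisfies $s\lfloor k/c\rfloor\leq t$.
\end{pr}

This follows from the inclusion $I^{(cm)}\subseteq I^m$ for the ideal $I$ of the affine cone over $W$.

\begin{lm}
\label{siu}
If $X$ is not of general type, then
$$
A^3\leq 12a\qquad\text{and}\qquad d^2\leq 7q+26p+21d.
$$
\end{lm}

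\begin{proof}
The first inequality is Siu's criterion for $K_X=A-4H$.

Let $\xi$ be the tautological class of the globally generated bundle $\Omega_X(2)$ on the $5$-fold of its rank one quotients. By \cite{cp}, a projective manifold is of general type if a tensor power of its cotangent bundle contains a big line bundle. So $\xi-2H$ is not big, and $\xi^5\leq 10\,\xi^4\cdot H$.

The cokernel of $E^*\to\cO_X^7$ is an extension of $\cO_X(1)$ by $\Omega_X(1)$. Hence the total Segre class $c(T_X(-1))^{-1}$ of $\Omega_X(1)$ is $c(E)(1-H)$. Twisting once more by $H$ we find
$$
\xi^5=c_3(E)+4q+5p,\qquad \xi^4\cdot H=q+3p+2d.
$$
Thus $c_3(E)\leq 6q+25p+20d$, and (\ref{dp}) gives the second inequality.
\end{proof}

\begin{lm}
\label{bmy}
Either $q\leq 6p$ or $3q\leq 2a$.
\end{lm}

\begin{proof}
Let $S$ be a general hyperplane section. Then $K_S=A-3H$, and the total Segre class of $\Omega_S(1)$ is again $c(E)(1-H)$. Therefore
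$$
K_S^2=a-6p+9d,\qquad K_S^2-c_2(S)=q-4p+6d.
$$
If $S$ is birationally ruled, then $K_S^2\leq 9$, so that $q\leq a\leq 6p$. Otherwise $K_S^2\leq 3c_2(S)$ (cf. \cite{mi}), which is the inequality $3q\leq 2a$.
\end{proof}

\subsection{A bound for rank two bundles on surfaces}

\begin{tm}
\label{rank2}
Let $S$ be a nonsingular projective surface, $L$ a nef and big line bundle, and $M$ a globally generated bundle of rank two with $c_2(M)>0$. Put
$$
\rho=\max\Big\{\frac32,\ 1+\frac{c_2(M)}{c_1(M)^2}\Big\}\leq 2.
$$
Then, as $t\to\infty$,
$$
\sum_{k\geq0}h^0\big(S^kM^*\otimes L^{t}\big)\ \leq\ \frac{\rho}{24}\,\frac{(L^2)^2}{c_2(M)}\,t^4+o(t^4).
$$
\end{tm}

\begin{proof}
Write $c=c_2(M)$ and $b=c_1(M)^2\geq c$. Choose very general sections $s,s'$ of $M$. The zero scheme $Z$ of $s$ consists of $c$ reduced points, none of them on any of the countably many irreducible curves of negative self-intersection. The zero scheme $C$ of $s\wedge s'$ is a nonsingular curve containing $Z$. It is irreducible, being nef and big.

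Regard a section of $S^kM^*\otimes L^t$ as a form of degree $k$ on the fibers of $M$, and filter by the power of the linear form $\ell=s\wedge(\cdot)$ which divides it. Since $\ell$ vanishes only in codimension two, a section which is generically divisible by $\ell^j$ equals $\ell^j\psi$, with $\psi\in H^0(S^{k-j}M^*(tL-jC))$. The section $\psi(s)$ of $tL-jC$ vanishes to order at least $k-j$ along $Z$, and it is zero only if $\ell$ divides $\psi$. Hence the sum in the statement is at most
\begin{equation}
\label{sum1}
\sum_{j,w\geq0}h^0\big({\mathcal I}_Z^{\,w}(tL-jC)\big).
\end{equation}

Let $W_i$ be the image of $H^0(S,tL-iC)$ in $H^0(C,(tL-iC)_{|C})$. Filter each term of (\ref{sum1}) by the order of vanishing along $C$. As $C$ is nonsingular, the graded piece of index $i\geq j$ is contained in $W_i(-(w-i+j)_+Z)$. Summing over $j$ and $w$, we bound (\ref{sum1}) by
\begin{equation}
\label{sum2}
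\sum_{i\geq0}\Big[\frac{i(i+1)}2\dim W_i+(i+1)\sum_{m\geq0}\dim W_i(-mZ)\Big].
\end{equation}

Let $[0,z_0]$ be the set of $z\geq 0$ for which $L-zC$ is pseudoeffective. Let $P_z$ be the positive part of the Zariski decomposition of $L-zC$, and put $r(z)=P_z\cdot C\geq 0$. The sections of $tL-iC$ vanish on the negative part, which misses $Z$. So $W_i=0$ for $i>tz_0$, and otherwise
$$
\dim W_i(-mZ)\leq\big(t\,r(i/t)-mc+1\big)_+.
$$
For $y\leq z$ the class $P_z+(z-y)C$ is nef, and $L-yC$ exceeds it by an effective divisor. The maximality of positive parts gives
\begin{equation}
\label{slope}
r(y)\geq r(z)+b(z-y).
\end{equation}
In particular $r$ is monotone. Passing to Riemann sums, we see that (\ref{sum2}) is at most
$$
\frac{t^4}{2c}\Big(U+\frac cb V\Big)+o(t^4),\qquad\text{where}\quad U=\int_0^{z_0}z\,r^2\,dz,\quad V=b\int_0^{z_0}z^2r\,dz.
$$

The derivative of $\vol(L-zC)$ is $-2r(z)$ (cf. \cite{bfj}), so $I:=\int_0^{z_0}r\,dz=L^2/2$. By (\ref{slope}),
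$$
\int_0^zr(y)\,dy\geq z\,r(z)+\frac{bz^2}2,\qquad b\int_z^{z_0}r(y)\,dy\leq\frac{r(z)^2}2.
$$
Multiply the first inequality by $2r(z)$, the second by $2z$, and integrate. We obtain $2U+V\leq I^2$ and $V\leq U$; hence also $V\leq I^2/3$. Finally
$$
U+\frac cbV=\frac{2U+V}2+\Big(\frac cb-\frac12\Big)V\leq\frac{\rho}{3}I^2=\frac{\rho}{12}(L^2)^2.\qedhere
$$
\end{proof}

\begin{rmk}
The bound is attained, with $\rho=2$, by $T_{\pn{2}}(-1)$ and $L=\cO(1)$. It is attained, with $\rho=3/2$, by $\cO(1,0)\oplus\cO(0,1)$ and $L=\cO(1,1)$ on $\pn{1}\times\pn{1}$. The proof of Theorem \ref{main} needs $\rho<9/5$, and Lemma \ref{bmy} will supply $5/3$.
\end{rmk}

\section{Finiteness on $4$-folds of given degree}
\label{four}

Nonsingular divisors on hypersurfaces of given degree are studied in \cite{ep}, \cite{boss} and \cite{efg}. We need the analogous statement for a $4$-fold in $\pn{6}$.

\begin{pr}
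\label{onfour}
Fix $\sigma$. The $3$-folds $X$ which are not of general type and lie on an integral $4$-fold $Z$ of degree $\sigma$ have bounded degree.
\end{pr}

\begin{proof}
Suppose that there is a sequence of them with $d\to\infty$. A general curve section of $Z$ has at most $\sigma^2$ singular points, so we may assume that $X\not\subseteq\operatorname{Sing}Z$.

\medskip\noindent
CLAIM. $d^2\leq\sigma(p+d)$.

\medskip
On a nonsingular modification $\hat X$ of $X$, the normal bundle of the smooth locus of $Z$ extends to a rank two quotient bundle $G$ of $N$. The kernel has class $A+3H-c_1(G)$. As $G(-1)$ is a quotient of $E$, the class $c_1(G)-2H$ is nef. Hence
$$
d^2=c_3(N)\leq c_2(G)\cdot(A+H).
$$
Let $\Sigma\in|A+H|$ be general. The vector fields of $\pn{6}$ generate $G$. So a general one, $v$, gives a section of $G$ with $c_2(G)\cdot(A+H)$ simple zeros on the preimage of $\Sigma$. They all lie over the locus where $Z$ is smooth and $\hat X\to X$ is an isomorphism. Let $\phi_1,\phi_2$ be local equations of $Z$ at such a zero. On $\Sigma$ the functions $\epsilon^{-1}\phi_i\circ\exp(\epsilon v)$ tend to $v(\phi_i)$ as $\epsilon\to0$. So, for small $\epsilon\neq0$, there is an isolated point of $\Sigma\cap\exp(-\epsilon v)Z$ near each zero. By B\'ezout's Theorem there are at most $\sigma\deg\Sigma=\sigma(p+d)$ such points. The claim follows.

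\medskip
Choose forms $f_1,f_2$ of degree $\sigma$ which vanish on $Z$ and have independent differentials at a general point of $X$; the equations of two general cones over $Z$ will do. In general coordinates consider the derivation
$$
D(F)=\frac{\partial(f_1,f_2,F)}{\partial(x_0,x_1,x_2)}.
$$
It kills $f_1$ and $f_2$ and raises degrees by less than $2\sigma$. Let $\omega\in H^0(X,A)$ be the determinant of the sections of $E$ defined by $\partial_0,\partial_1,\partial_2$. Every component of the divisor of $\omega$ meets the open set $X^\circ\subseteq X$ where $df_1\wedge df_2\neq0$.

Work on the affine cones, near a point over $X^\circ$, and let $u$ be a local equation of $X$ in $Z$. Then $Du_{|X}$ is $\omega$ times a unit. If a form $F$ of degree $t$ restricts to $u^k\phi$ on $Z$, then $D^kF_{|X}=k!\,\phi\,(Du)^k$. It follows that $F\mapsto\omega^{-k}D^kF_{|X}$ embeds the forms of degree $t$ on $Z$ of order at least $k$ along $X$, modulo those of higher order, in a space of dimension at most $h^0(X,tH-kA')$, where $A'=A-2\sigma H$.

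Put $p'=A'\cdot H^2$. By the claim, $\sigma p'\geq d^2-O(d)$. Let $\mu\leq d/p'$ be the largest $x$ for which $H-xA'$ is pseudoeffective. The Hilbert function of $Z$ grows like $\sigma t^4/24$, so
$$
\sigma\leq4\int_0^{\mu}\vol(H-xA')\,dx.
$$
(To pass to the limit, divide the range of $k/t$ into small intervals and use that $H$ and $A$ are effective.) A pseudoeffective class $R$ satisfies $\vol(R)\leq(R\cdot H^2)^3/d^2$, by Fujita approximation and the Khovanskii--Teissier inequalities (cf. \cite{la}). Hence
$$
\sigma\leq\frac{d^2}{p'}\Big(1-\big(1-\mu p'/d\big)^4\Big),
$$
which forces $\mu p'/d\to1$.

Thus $R=rH-A$ is pseudoeffective for $r=2\sigma+1/\mu=(1+o(1))p/d$, and $R\cdot H^2=o(d^2)$. Since $A$ and $dH-A$ are nef, $R\cdot A\cdot H=o(d^3)$ and $R\cdot A^2=o(d^4)$. This says that
$$
a=rp-o(d^3),\qquad A^3=ra-o(d^4).
$$
As $p\geq d^2/\sigma-d$, we get $A^3/a\to\infty$. This contradicts Lemma \ref{siu}.
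\end{proof}

\begin{cor}
\label{asym}
Along any sequence of $3$-folds not of general type with $d\to\infty$ we have
$$
\sigma(X)\to\infty,\qquad p=o(d^2),\qquad q\geq\Big(\frac17-o(1)\Big)d^2,
$$
and eventually $3q\leq2a$.
\end{cor}

\begin{proof}
Apply in turn Propositions \ref{onfour} and \ref{genus} and Lemmata \ref{siu} and \ref{bmy}.
\end{proof}

\section{$3$-folds on a hypersurface of least degree}
\label{hyp}

We first bound $e(X)$ roughly, by counting forms on $\pn{6}$.

\begin{lm}
\label{rough}
$e(X)\,q\leq36\,d^2$.
\end{lm}

\begin{proof}
We may assume that $q>0$. A form of degree $t$ and order $k$ along $X$ has its initial term in $H^0(X,S^kE^*(t-k))$, and $k\leq3t/e(X)+2$ by Proposition \ref{els}.

On a general hyperplane section $S$, a general section of $E$ vanishes nowhere. The quotient $M$ is globally generated of rank two, with $c_2(M)=q$. The bundle $S^kE^*_{|S}$ is filtered with quotients $S^jM^*$, $0\leq j\leq k$. Moreover $H^0(X,S^kE^*(-1))=0$, because $E^*$ is a subbundle of a trivial bundle. So Theorem \ref{rank2} gives, uniformly in $k$,
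$$
h^0(X,S^kE^*(t-k))\leq\sum_{i=0}^t\sum_{j\geq0}h^0(S,S^jM^*(i))\leq\frac{d^2}{60q}\,t^5+o(t^5).
$$
Summing over $k$ we find $1/720\leq d^2/(20\,e(X)\,q)$.
\end{proof}

Now we count on the hypersurface itself.

\begin{tm}
\label{two}
Let $e=e(X)$ and $\epsilon=2e^3/\sigma(X)$. For a nef class $P$ on $X$ with $c_2(E)\cdot P>0$ put
$$
\rho(P)=\max\Big\{\frac32,\ 1+\frac{c_2(E)\cdot P+e^2H^2\cdot P}{A^2\cdot P}\Big\}.
$$
Then
\begin{equation}
\label{lower}
d^2\leq eq+p+e^3d,
\end{equation}
\begin{equation}
\label{upperP}
e\leq5(1+\epsilon)^5\rho(P)\,\frac{a}{A^2\cdot P}\,\frac{(H^2\cdot P)^2}{c_2(E)\cdot P},
\end{equation}
and, if $q>0$,
\begin{equation}
\label{upperH}
e\leq(1+\epsilon)^5\rho(H)\,\frac{d^2}{q}.
\end{equation}
\end{tm}

\begin{proof}
Let $Y=\{f=0\}$ be a hypersurface of degree $e$ containing $X$. By minimality $Y$ is integral and $X\not\subseteq\operatorname{Sing}Y$. On a nonsingular modification $\hat X$ of $X$, the image of $df:E\to\cO(e-1)$ becomes a line bundle $G$. It is globally generated, and $(e-1)H-G$ is effective.

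Let $M_0$ be the kernel of $E\to G$, so that $c_2(M_0)=c_2(E)-G\cdot A+G^2$. Then
$$
c_3(E)=G\cdot c_2(M_0)\leq G\cdot c_2(E)+G^3\leq(e-1)q+(e-1)^3d.
$$
With (\ref{dp}) this gives (\ref{lower}).

Put $M=M_0\otimes G$. Contraction with $df$ maps $\wedge^2E$ onto $M$, so $M$ is a quotient of the trivial bundle with fiber $\wedge^2{\mathbb C}^7$. We have $c_1(M)=A+G$ and $c_2(M)=c_2(E)+G^2$. So every nef class $P$ on $\hat X$ satisfies
\begin{equation}
\label{chern}
c_1(M)^2\cdot P\geq A^2\cdot P,\qquad 0\leq \big(c_2(M)-c_2(E)\big)\cdot P\leq e^2H^2\cdot P.
\end{equation}

\medskip\noindent
CLAIM. {\em Let $F$ be a form of degree $t$, nonzero on $Y$, and let $k$ be its order on $Y$ at the generic point of $X$. Then $k\leq2e^2t/\sigma(X)+1$.}

\medskip
Projection from a general point gives a finite map $Y\to\pn{5}$ of degree $e$, \'etale at the generic point of $X$. Let $\bar X$ be the image of $X$. The norm of $F$ is a nonzero form of degree $et$ whose pull-back to $Y$ is divisible by $F$. So it has order at least $k$ along $\bar X$. A hypersurface of degree $s$ through $\bar X$ pulls back to a divisor of degree $es$ on $Y$ containing $X$, so $s\geq\sigma(X)/e$. Proposition \ref{els} now proves the claim.

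\medskip
For $\theta=v\wedge w\in\wedge^2{\mathbb C}^7$ let $D_\theta=(\partial_vf)\partial_w-(\partial_wf)\partial_v$, and extend linearly in $\theta$. These derivations kill $f$ and raise degrees by $e-2$. For $F$ as in the claim, $\theta\mapsto D_\theta^kF_{|X}$ is a homogeneous polynomial of degree $k$ with values in $H^0(\cO_X(t+k(e-2)))$.

At a general point of $X$ this polynomial is $k!$ times the initial term of $F$, evaluated on the normal component of $D_\theta$. That component is the image of $\theta$ in $M$. So the polynomial is nonzero and lies generically, hence everywhere on $\hat X$, in the subbundle $S^kM^*(t+k(e-2))$.

Put $T=\lceil(1+\epsilon)t\rceil+e$. By the claim $t+k(e-2)\leq T$. Filtering the forms of degree $t$ on $Y$ by their order along $X$, we obtain
\begin{equation}
\label{count}
\frac{e}{120}\,t^5+O(t^4)\leq\sum_{k\geq0}h^0(\hat X,S^kM^*(TH)).
\end{equation}

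Let $P$ first be very ample on $\hat X$, and let $\Sigma\in|P|$ be nonsingular. Since $M^*$ is a subbundle of a trivial bundle, $S^kM^*(TH-i\Sigma)$ has sections only if $TH-i\Sigma$ is effective. In that case $i\leq Ta/(A^2\cdot P)$. Filter by the order along $\Sigma$, and note that $\cO_\Sigma(\Sigma)$ is effective. The right hand side of (\ref{count}) is then at most
$$
\Big(\frac{Ta}{A^2\cdot P}+1\Big)\sum_{k\geq0}h^0(\Sigma,S^kM^*(TH)).
$$
If $c_2(E)\cdot P>0$, Theorem \ref{rank2} and (\ref{chern}) give (\ref{upperP}). The right hand side of (\ref{upperP}) is continuous and homogeneous of degree zero in $P$. So the inequality extends to the nef classes of the statement.

For (\ref{upperH}) take $\Sigma\in|H|$ general on $\hat X$. The right hand side of (\ref{count}) is at most $\sum_{i=0}^T\sum_kh^0(\Sigma,S^kM^*(iH))$. By Theorem \ref{rank2} and (\ref{chern}) this is at most $\rho(H)d^2T^5/(120q)+o(T^5)$.
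\end{proof}

\begin{cor}
\label{eleven}
Outside finitely many families, a nonsingular $3$-fold in $\pn{6}$ which is not of general type lies on a hypersurface of degree at most $11$.
\end{cor}

\begin{proof}
Take a sequence with $d\to\infty$ and use Corollary \ref{asym}. By Lemma \ref{rough}, $e$ is bounded. So $\epsilon\to0$ and $\rho(H)\leq5/3+o(1)$. By (\ref{upperH}), $e\leq35/3+o(1)$.
\end{proof}

\section{Finiteness for $3$-folds dominated by products}
\label{fin}

\begin{pr}
\label{crit}
Fix $C>0$ and $0<\vartheta<\sqrt3/5$. There is a bound on the degree of the $3$-folds $X$, not of general type, which carry a nef class $P$ with
$$
H^2\cdot P\leq\vartheta d,\qquad 0\leq c_2(E)\cdot(H-P)\leq A^2\cdot(H-P)\leq Cp.
$$
\end{pr}

\begin{proof}
Take a sequence with $d\to\infty$. By Corollaries \ref{asym} and \ref{eleven} we may assume that $e\leq11$, $\epsilon\to0$, $p=o(d^2)$, $q\geq d^2/8$ and $a\geq3q/2$. The hypothesis then gives
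$$
c_2(E)\cdot P=(1-o(1))\,q,\qquad A^2\cdot P=(1-o(1))\,a,\qquad\rho(P)\leq\frac53+o(1).
$$
Inequalities (\ref{lower}) and (\ref{upperP}) become
$$
(1-o(1))\,\frac{d^2}q\ \leq\ e\ \leq\ \Big(\frac{25}3\,\vartheta^2+o(1)\Big)\frac{d^2}q.
$$
This is impossible, since $25\vartheta^2/3<1$.
\end{proof}

\begin{lm}
\label{slice}
Let $g:S\times B\to X$ be a surjective morphism, where $S$ is a projective surface and $B$ is a nonsingular projective curve of genus at most one. Then $X$ is not of general type, and it carries a nef class $P$ with
$$
H^2\cdot P=\frac d3,\qquad0\leq c_2(E)\cdot(H-P)\leq A^2\cdot(H-P)\leq4p.
$$
\end{lm}

\begin{proof}
We may assume that $S$ is nonsingular. The morphism $g$ is generically finite, so $g^*H$ has positive degree $h$ on the curves $\{s\}\times B$. By the ramification formula $g^*K_X$ has nonpositive degree on them. So $K_X$ is not big, and $g^*A$ has degree at most $4h$ on these curves.

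We can arrange that
$$
g^*H=L+F,
$$
with $L$ pulled back from $S$ and $F$ pulled back from a divisor of degree $h$ on $B$. For $B=\pn{1}$ this is automatic. For $B$ elliptic, $g^*H$ defines a morphism $S\to\operatorname{Pic}^h(B)$. The map $B\to\operatorname{Pic}^h(B)$, $b\mapsto\cO_B(h[b])$, is finite and \'etale. So, after replacing $S$ by an \'etale cover, the morphism lifts to $\beta:S\to B$. Compose $g$ with $(s,b)\mapsto(s,b+\beta(s))$. Now $g^*H$ restricts to $\cO_B(h[0])$ on every $\{s\}\times B$, and the See-saw Theorem applies.

Both $L$ and $F$ are nef, and $L^3=0$, $F^2=0$. Let $\nu=\deg g$ and $P=\nu^{-1}g_*F$; then $H-P=\nu^{-1}g_*L$. From $\nu d=3L^2\cdot F$ and $(g^*H)^2\cdot F=L^2\cdot F$ we get $H^2\cdot P=d/3$.

A curve contracted by $g$ has degree zero against $L+F$, hence against $F$. So every fiber of $g$ has finite image in $B$. The numerically equivalent effective divisors $g_*(S\times\{b\})$ therefore have no common point, and $P$ is nef.

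By (\ref{schur}) on $S\times B$ we have $0\leq c_2(E)\cdot L\leq A^2\cdot L$. It remains to show that $A^2\cdot L\leq4\nu p$. By the Hodge Index Theorem the form $(D,D')\mapsto D\cdot D'\cdot L$ has at most one positive eigenvalue. The classes $L$ and $F$ are isotropic for it and span a hyperbolic plane. Projecting $A$ to this plane we find
$$
A^2\cdot L\leq\frac{2\,(A\cdot L^2)(A\cdot F\cdot L)}{L^2\cdot F}.
$$
The bound on the degree of $A$ along $B$ gives $A\cdot L^2\leq4L^2\cdot F$. Finally $2A\cdot F\cdot L\leq A\cdot(L+F)^2=\nu p$.
\end{proof}

\begin{tm}
\label{main}
Only finitely many components of the Hilbert scheme of $\pn{6}$ contain a nonsingular $3$-fold which is the image of a morphism from $S\times B$, with $S$ a projective surface and $B$ a rational or elliptic curve.
\end{tm}

\begin{proof}
Since $1/3<\sqrt3/5$, Lemma \ref{slice} allows us to apply Proposition \ref{crit} with $\vartheta=1/3$ and $C=4$.
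\end{proof}

\begin{cor}
\label{norat}
There is a number $d_0$ such that every nonsingular $3$-fold in $\pn{6}$ of degree greater than $d_0$ either has ample canonical bundle or contains a rational curve.
\end{cor}

\begin{proof}
Assume that $X$ has no rational curves. By the Cone Theorem $K_X$ is nef, and it is ample if it is big (cf. \cite{km}). So we may assume that $X$ is not of general type. By the Abundance Theorem for $3$-folds (cf. \cite{fa}), a multiple of $K_X$ is pulled back under a fibration $X\to T$ with $\dim T\leq2$.

If $\dim T\leq1$, then $K_X^2\cdot H=0$, so that $q\leq a=8p-16d$. By Corollary \ref{asym} the degree is bounded.

If $\dim T=2$, the general fiber is an elliptic curve, and its $j$-invariant is constant. For otherwise there would be a nonsingular elliptic surface, mapping to $X$ over a curve of $T$, whose $j$-function has a pole. The fiber over that pole has only rational components and has positive degree against $H$, which is impossible.

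Hence, after a generically finite base change, the generic fiber becomes a constant elliptic curve $B$. We get a dominant rational map $S\times B\dashrightarrow X$ with $S$ nonsingular and projective. It is a morphism, because $X$ has no rational curves (cf. \cite{km}, Chapter 1). Theorem \ref{main} bounds the degree.
\end{proof}

\begin{rmk}
Corollary \ref{norat} applies to $3$-folds with nef cotangent bundle, and to those with a finite morphism to an abelian variety. Abelian $3$-folds themselves do not embed in $\pn{6}$, by a theorem of Van de Ven \cite{vv}. Theorem \ref{main} also covers every $3$-fold with a nontrivial action of an elliptic curve: take for $S$ a general hyperplane section. Both statements fail in $\pn{7}$, where every $3$-fold has embeddings of arbitrarily large degree.
\end{rmk}

\begin{rmk}
\label{left}
In Lemma \ref{slice} it matters that $g$ is a morphism. For a rational map the decomposition of $g^*H$ acquires exceptional terms, and we have no bound on $H^2\cdot P$. So uniruled $3$-folds in general are not covered by Theorem \ref{main}, nor are elliptic fibrations with varying moduli. Any unbounded sequence of $3$-folds not of general type must eventually lie on hypersurfaces of degree at most $11$ and carry no class $P$ as in Proposition \ref{crit}.
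\end{rmk}

\end{document}
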